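\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\hL}{\hat{\mathfrak{L}}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bmu}{\bm{\mu}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
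\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\hn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title{The Exact Rate in Schilder's Theorem\\ on Abstract Wiener Model Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The abstract Wiener model spaces of Chiusole and Friz carry the laws of Gaussian rough paths and Gaussian models, and the dilations of these laws satisfy a large deviation principle. We determine the error in that principle on every such space. The largest error in the Laplace--Varadhan formula, taken over Lipschitz test functions and Cameron--Martin shifts, is asymptotically equal to a small ball functional of the Gaussian measures tangent to the enhanced Cameron--Martin space. This holds after an explicit centring, which is not needed in the standard examples. The error is always $o(\eps)$, and no better universal bound exists. We compute its order for the Brownian rough path and the parabolic Anderson model, and we derive a second order Fernique estimate.
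\end{abstract}

\tableofcontents

\section{Introduction}

Let $\mu$ be a centred Gaussian measure on a separable Banach space $E$, with Cameron--Martin space $(\sH,|\cdot|)$. Schilder's theorem says that $\eps x$ lies near $h\in\sH$ with probability $\exp(-(\frac12|h|^2+o(1))/\eps^2)$. Borell \cite{Bo78,Bo84} and Ledoux \cite{Le90} carried this over to Banach valued Wiener chaos. Their ideas led to large deviations for Gaussian rough paths \cite{FV} and for renormalised models of singular SPDEs \cite{HW}; see also \cite[App.~C]{MM}.

Chiusole and Friz \cite{CF} placed these results in one framework, the \emph{abstract Wiener model space} (AWMS). It consists of a graded Banach space $\bE$ with dilations $\delta_\eps$, a measurable full lift $\hL:E\to\bE$ with law $\bmu$, and a continuous skeleton lift $\fL:\sH\to\bE$. Their main result \cite[Thm.~4.1]{CF} is a large deviation principle (LDP) for $\bmu_\eps=(\delta_\eps)_*\bmu$. By \cite[Sec.~1.2]{DE} it is equivalent to
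\begin{equation}\label{eq:LV}
\eps^2\log\int_{\bE}e^{F/\eps^2}\dd\bmu_\eps=\sup_{h\in\sH}\Big\{F(\fL(h))-\tfrac12|h|^2\Big\}+o(1)
\end{equation}
for all bounded Lipschitz functions $F:\bE\to\mathbb R$.

The aim of this article is to identify the $o(1)$. The derivative of the skeleton lift at $h$ maps the noise to a Gaussian vector $D\fL(h)x$ in $\bE$. Put
\begin{equation}\label{eq:psi}
\psi_\eps(h):=-\log\int_E\exp\big(-\eps^{-1}\|D\fL(h)x\|_{\bE}\big)\dd\mu(x).
\end{equation}
We consider \eqref{eq:LV} together with its Cameron--Martin shifts, in which the noise $\eps x$ becomes $\eps x+k$ and the cost becomes $\frac12|h-k|^2$. Our main result, Theorem~\ref{thm:main}, is that the largest error over all $1$-Lipschitz $F$ and all $k$ with $|k|+\sqrt{2\osc F}\le R$ equals
\begin{equation}\label{eq:intro}
(1+o(1))\;\eps^2\sup_{|h|\le R}\psi_\eps(h).
\end{equation}
Here $\osc F=\sup F-\inf F$. The statement holds as it stands for lifts with the natural parity, which include all examples in \cite{CF}. It holds for \emph{every} AWMS once $\fL(h)$ is replaced by the barycentre of the shifted measure.

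We also prove a quantitative LDP for sets (Theorem~\ref{thm:sets}) and sharpen the Fernique estimate of \cite[Thm.~5.3]{CF}. That estimate bounds the tail of the homogeneous norm by $\exp(-\eta_0t^2+o(t^2))$. Under two mild conditions, neither of which can be dropped, we reduce $o(t^2)$ to $o(t)$ and give a lower bound (Theorem~\ref{thm:fernique}). Table~\ref{tab} lists some of the resulting rates.

\begin{table}[ht]
\centering\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|l|l|}
\hline
\textbf{AWMS}&\textbf{Uniform error in \eqref{eq:LV}}&\textbf{Error in the tail exponent}\\ \hline\hline
Any, under the conditions above&$o(\eps)$, not improvable&$o(t)$\\ \hline
Brownian rough path, $\alpha$-H\"older&$\asymp\eps^{(4-4\alpha)/(3-2\alpha)}$&$O(t^{2/(3-2\alpha)})$\\ \hline
Parabolic Anderson model, $\mathcal C^{-1-\kappa}$&$\asymp\eps^{(2+2\kappa)/(2+\kappa)}$&$O(t^{2/(2+\kappa)})$\\ \hline
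\end{tabular}
\caption{Rates obtained in this article.}\label{tab}
\end{table}

Several lines of earlier work come close to this question.
\begin{itemize}
\item (Linear theory) For Gaussian measures themselves, the $o(t)$ refinement of Fernique's theorem is due to Talagrand \cite{Ta84}. The role of small ball probabilities in clustering rates and in estimates for enlarged balls is classical \cite{GK,Ta93,Le96}. In the linear case, \eqref{eq:intro} follows quickly from the Cameron--Martin formula and the functional Santal\'o inequality, whose use for Gaussian concentration we take from Lehec \cite{Leh} and Fathi \cite{Fa}.
\item (Laplace's method) Full expansions are available when $F$ is smooth and has a non-degenerate maximiser, see e.g.\ \cite{BA,FK}. We assume neither.
\item (Moments of chaoses) The two-sided bounds conjectured in \cite{ALM} were recently proved in order two by Bednorz, Martynek and Meller \cite{BMM}, and in all orders by Zhao \cite{Zh}. They are non-asymptotic, but they fix the tail exponent only up to a constant factor.
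\item (Nonlinear large deviations) In \cite{CD,El,Au} the error in variational formulas of the type \eqref{eq:LV} is bounded from above by the complexity of a set of gradients. Our upper bound follows the same principle. We measure complexity by the Wills functional \cite{Vi}, which Mourtada \cite{Mo} characterised up to universal constants by local widths and covering numbers.
\end{itemize}
To the best of our knowledge, the exact rate was not known for any of the enhanced measures above. The main difficulty is to keep the supremum in \eqref{eq:intro} outside the integral \eqref{eq:psi} without losing a constant. Moving it inside can cost a power of $\eps$, see Subsection~\ref{sub:counter}.

\begin{rem}[Scope]
The exact constant concerns the error taken uniformly over shifts. For $k=0$ alone, and for the LDP in terms of sets, we prove upper and lower bounds. These have the same order in the last two rows of Table~\ref{tab}, but we do not claim this for every AWMS.
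\end{rem}

\paragraph{Organisation of the article.}
Section~\ref{sec:setup} expands the full lift around the skeleton and introduces $\psi_\eps$. Section~\ref{sec:wills} contains the main new tool, a dimension-free bound for the Wills functional of a set which is close to convex at every scale. Sections~\ref{sec:LDP} and~\ref{sec:fernique} treat large deviations and the Fernique estimate, and Section~\ref{sec:examples} gives examples. The Gaussian inequalities that we quote are stated in Appendix~\ref{app} as (G1)--(G4).

\section{Technical Setup}\label{sec:setup}

\subsection{Abstract Wiener Model Spaces}

We use the Top-Down description of \cite[Def.~3.1, Thm.~3.3]{CF}. Let $\cT$ be a finite set of symbols with degrees $[\tau]\in\{1,\dots,d\}$. Let $\bE=\bigoplus_{\tau\in\cT}E_\tau$ be a sum of separable Banach spaces, and set
\[
\|\bx\|=\sum_\tau\|\bx_\tau\|,\qquad \hn{\bx}=\sum_\tau\|\bx_\tau\|^{1/[\tau]},\qquad(\delta_\eps\bx)_\tau=\eps^{[\tau]}\bx_\tau .
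\]
The sum of certain components of degree one is called $E$, with projection $\pi:\bE\to E$. It carries a centred Gaussian measure $\mu$ with Cameron--Martin space $\sH\neq\{0\}$. We write $\Ex$ for integration against $\mu$, $B_r$ for the closed ball of radius $r$ in $\sH$, and $\underline h$ for the Gaussian variable attached to $h\in\sH$.

Fix an orthonormal basis $(e_i)$ of $\sH$ whose coordinates $x_i=\underline{e_i}(x)$ belong to $E^*$. Put $P_nx=\sum_{i\le n}x_ie_i$, $\sH_n=P_n\sH$ and $\cF_n=\sigma(x_1,\dots,x_n)$. For a Banach space $B$, the chaos $\cP^{(l)}(B)$ is the closed span in $L^2(\mu;B)$ of the functions $H_\alpha b$ with $|\alpha|=l$ and $b\in B$. Here $H_\alpha$ is the product of the monic Hermite polynomials of degrees $\alpha_i$ in the $x_i$.

\begin{defn}[AWMS]
A \textbf{full lift} is a measurable map $\hL:E\to\bE$ such that $\pi\circ\hL=\mathrm{id}$ almost surely and $\hL_\tau=\sum_{l=0}^{[\tau]}\Psi_{\tau,l}$ with $\Psi_{\tau,l}\in\cP^{(l)}(E_\tau)$. It determines an AWMS with \textbf{enhanced measure} $\bmu=\hL_*\mu$ and \textbf{skeleton lift} $\fL_\tau(h)=\Ex\,\Psi_{\tau,[\tau]}(\cdot+h)$.
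\end{defn}

Every AWMS arises in this way, and we fix one from now on. Constants $c,C>0$ may depend on it and on parameters that have been fixed, such as $R$ and $\eta$. They never depend on $\eps$, on the test function or on the shift.

\begin{defn}[Mean Lift]
For $\eps>0$ and $h\in\sH$ put
\[
X_\eps(z,h):=\delta_\eps\hL(z+h/\eps),\qquad \fL_\eps(h):=\Ex\,X_\eps(\cdot,h),\qquad\fL_0:=\fL .
\]
We call $\fL_\eps$ the \textbf{mean lift}. By Lemma~\ref{lem:taylor} it is a polynomial in $\eps$, so $\fL_\eps=\fL+\eps\fL'+O(\eps^2)$ uniformly on bounded sets. The AWMS is \textbf{balanced} if $\fL'=0$.
\end{defn}

One has $\fL'_\tau(h)=\Ex\,\Psi_{\tau,[\tau]-1}(\cdot+h)$. So the AWMS is balanced whenever $\hL_\tau(-x)=(-1)^{[\tau]}\hL_\tau(x)$. All examples of \cite[Sec.~7]{CF} have this parity, because It\^o corrections and renormalisation remove noises in pairs.

\begin{exmp}[Running Example]\label{ex:run}
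For the It\^o lift of Brownian motion, $\fL_\eps(h)=\fL(h)=(h,\int h\otimes\mathrm dh)$. For the Stratonovich lift, the second level of $\fL_\eps(h)$ has the extra term $\frac12\eps^2(t-s)\,\mathrm{Id}$. In both cases
\[
[D\fL(h)v]_{s,t}=\Big(v_{s,t},\ \int_s^th_{s,r}\otimes\mathrm dv_r+\int_s^tv_{s,r}\otimes\mathrm dh_r\Big).
\]
\end{exmp}

\subsection{Taylor Expansion of the Full Lift}

Consider the polynomials $p:\sH\to\bE$ of degree at most $d$ in finitely many coordinates. Let $\bP$ be their completion under $\|p\|_{\bP}=\sup_{B_1}\|p\|$. This is a separable Banach space of polynomials which are weakly continuous on balls. By interpolation along lines, passing to a homogeneous part is a bounded operation on $\bP$, and
\begin{equation}\label{eq:poly}
\|p(u+\cdot)\|_{\bP}\le C(1+|u|)^d\|p\|_{\bP},\qquad \sup_{h\in B_r}\big(\|p(h)\|+\|Dp(h)\|\big)\le C_r\|p\|_{\bP}.
\end{equation}
The next lemma is a form of Borell's Taylor expansion \cite{Bo84}. We include a short proof.

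\begin{lem}[Taylor Expansion]\label{lem:taylor}
There are a Borel set $\Omega=-\Omega=\Omega+\sH$ of full measure, a version of $\hL$, and polynomials $\eps\mapsto Q_{j,\eps}$ with coefficients in $\cP^{(j)}(\bP)$ such that
\begin{equation}\label{eq:taylor}
X_\eps(z,h)=\sum_{j=0}^d\eps^jQ_{j,\eps}(z)(h),\qquad z\in\Omega,\ h\in\sH,\ \eps>0 .
\end{equation}
They satisfy $Q_{j,\eps}(-z)=(-1)^jQ_{j,\eps}(z)$. For $\eps\ge0$ we have $Q_{0,\eps}=\fL_\eps$ and $Q_{1,\eps}(z)=\sum_iz_i\,D\fL_\eps(\cdot)e_i$, where the series converges almost surely and in $L^2(\mu;\bP)$.
\end{lem}

\begin{proof}
Let $\Psi$ be a Banach valued polynomial of degree at most $l$ in finitely many coordinates. Then $t\mapsto\Psi(x\cos t+y\sin t)$ is a trigonometric polynomial of degree at most $l$ with values in $L^2(\mu\otimes\mu)$, and its norm is constant. Bernstein's inequality gives $\|D\Psi(x)y\|_{L^2}\le l\|\Psi\|_{L^2}$. A linear map $T$ on $\sH_n$ satisfies $\|T\|^2\le\Ex\|TP_ny\|^2$, so $\|D\Psi\|_{L^2}\le l\|\Psi\|_{L^2}$ for the operator norm. By iteration, $\|D^m\Psi\|_{L^2}\le l^m\|\Psi\|_{L^2}$.

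Now suppose also that $\Psi\in\cP^{(l)}(\bE)$. Let $\Psi^{(j)}(z)$ be the homogeneous part of degree $l-j$ of $\Psi(z+\cdot)$. The bound just proved gives
\begin{equation}\label{eq:borell}
\|\Psi^{(j)}\|_{L^2(\mu;\bP)}\le e^l\|\Psi\|_{L^2}.
\end{equation}
The binomial theorem for Hermite polynomials shows that $\Psi^{(j)}\in\cP^{(j)}(\bP)$ and that $\Psi^{(1)}(z)=\sum_iz_iD\Psi^{(0)}(\cdot)e_i$.

Apply this to $\Psi^n_{\tau,l}=\Ex[\Psi_{\tau,l}|\cF_n]$, which tends to $\Psi_{\tau,l}$ in $L^2$. Then \eqref{eq:taylor} holds for $\hL^n=\Ex[\hL|\cF_n]$, with
\begin{equation}\label{eq:Qn}
Q^n_{j,\eps}=\sum_\tau\sum_{l=j}^{[\tau]}\eps^{[\tau]-l}(\Psi^n_{\tau,l})^{(j)} .
\end{equation}
By \eqref{eq:borell} the coefficients converge in $L^2(\mu;\bP)$, hence almost surely along a subsequence. Let $\Omega$ be the set of $z$ for which all $\Psi^n_{\tau,l}(z+\cdot)$ converge in $\bP$ along that subsequence. It is symmetric, and it is invariant under $\sH$ by \eqref{eq:poly}. On $\Omega$, define $\hL$ and $Q_{j,\eps}$ as the limits. This gives \eqref{eq:taylor} and the parity.

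Taking expectations identifies $Q_{0,\eps}$. Passing to the limit also gives $\Ex[z_iQ_{1,\eps}]=D\fL_\eps(\cdot)e_i$, so the series for $Q_{1,\eps}$ follows from martingale convergence.
\end{proof}

We write $D\fL_\eps(h)z:=Q_{1,\eps}(z)(h)$, which gives a meaning to \eqref{eq:psi}. Since $\pi\fL_\eps(h)=h$ and $P_nz\to z$ almost surely, we have $\pi D\fL(h)z=z$ almost surely.

We also write $X^n_\eps(z,h)=\delta_\eps\hL^n(z+h/\eps)$. The identity $\Ex H_\alpha(\cdot+h)=\prod_ih_i^{\alpha_i}$ gives $Q^n_{0,\eps}=\fL_\eps\circ P_n$. Hence
\begin{equation}\label{eq:taylorn}
X^n_\eps(z,h)=\fL_\eps(h)+\eps D\fL_\eps(h)z+\sum_{j\ge2}\eps^jQ^n_{j,\eps}(z)(h),\qquad z,h\in\sH_n .
\end{equation}
Finally, define the even function $\cR_\eps:=\eps^{-1}\|Q_{1,\eps}-Q_{1,0}\|_{\bP}+\sum_{j\ge2}\eps^{j-2}\|Q_{j,\eps}\|_{\bP}$. By \eqref{eq:poly} and \eqref{eq:taylor},
\begin{equation}\label{eq:rem}
\|X_\eps(z,h)-\fL_\eps(h)-\eps D\fL(h)z\|\le C_r\eps^2\cR_\eps(z),\qquad z\in\Omega,\ h\in B_r .
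\end{equation}

\begin{lem}[Remainder]\label{lem:rem}
For each $\eta>0$ there is $p_0\ge1$ such that
\[
\mu\big(\|z\|_E\le1,\ \cR_\eps(z)>\eta p\big)\le e^{-2p}\qquad\text{whenever }p_0\le p\le1/\eps .
\]
\end{lem}

\begin{proof}
Let $\theta>0$. Since $Q_{2,\eps}$ has finitely many coefficients, there is $N$ with $\|Q_{2,\eps}-\Ex[Q_{2,\eps}|\cF_N]\|_{L^2}\le\theta$ for all $\eps\le1$. The conditional expectation is a polynomial in $z_1,\dots,z_N$. It is therefore bounded on the unit ball of $E$, by a constant $M_\theta$ independent of $\eps$. For $j\ge3$ we have $\eps^{j-2}p^{j/2}\le\sqrt p$. So (G2) gives
\[
\big\|\cR_\eps1_{\{\|z\|_E\le1\}}\big\|_{L^{2p}}\le M_\theta+2\theta p+C\sqrt p .
\]
With $\theta=\eta/(4e)$ and $p$ large this is at most $\eta p/e$. Markov's inequality finishes the proof.
\end{proof}

\subsection{The Small Ball Functional}

A \emph{Gaussian seminorm} is a function $q(z)=\|\sum_iz_ib_i\|$, where the series converges almost surely in a separable Banach space. Put $\psi(q):=-\log\Ex e^{-q}$, which is increasing in $q$. We shall use
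\[
\psi_\eps(h)=\psi\big(\eps^{-1}\|D\fL(h)\,\cdot\,\|\big),\qquad\psi^R_\eps:=\sup_{h\in B_R}\psi_\eps(h),\qquad\bar\psi_\eps:=\psi\big(\eps^{-1}\|Q_{1,0}\|_{\bP}\big).
\]
Thus $\bar\psi_\eps$ is obtained from \eqref{eq:psi} by taking the supremum of the norm over $h\in B_1$ inside the integral.

\begin{lem}[Properties of $\psi$]\label{lem:psi}
Let $q,q'$ be Gaussian seminorms, and let $h,h'\in B_R$ and $\eps\le1$.
\begin{enumerate}
\item[(a)] $\psi(\lambda q)\le\lambda\psi(q)$ for $\lambda\ge1$, and $\psi(q+q')\le\psi(q)+\psi(q')\le\psi(q)+\Ex q'$.
\item[(b)] Deleting terms from the series does not increase $\psi(q)$.
\item[(c)] $\psi_\eps(0)\le\bar\psi_\eps$, $\psi^R_\eps\le C\bar\psi_\eps$, and $\bar\psi_\eps=o(1/\eps)$ as $\eps\to0$.
\item[(d)] $\psi_\eps(h)\ge\psi(\|\cdot\|_E/\eps)\ge m\log(1/\eps)-C(m)$ for each integer $m\le\dim\sH$.
\item[(e)] $|\psi_\eps(h)-\psi_\eps(h')|\le C|h-h'|/\eps$, and $\psi(\eps^{-1}\|D\fL_\eps(h)\,\cdot\,\|)\le\psi_\eps(h)+C$.
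\end{enumerate}
\end{lem}

\begin{proof}
For finite series, $e^{-q}$ is a mixture of indicators of symmetric convex sets. So (G3) gives subadditivity and (b), and both pass to the limit. The rest of (a) is Jensen's inequality.

The two inequalities in (c) follow from \eqref{eq:poly} and (a). For each $r>0$ we have $\mu(q\le r)>0$ and $\eps\psi(q/\eps)\le r-\eps\log\mu(q\le r)$, which gives the last claim of (c).

In (d), the first inequality holds because $\|D\fL(h)z\|\ge\|z\|_E$. The second follows from (b) and $\Ex e^{-\|P_mz\|_E/\eps}\le C\eps^m$. Part (e) follows from (a), since $\Ex\|(D\fL(h)-D\fL(h'))z\|\le C|h-h'|$ and $\Ex\|Q_{1,\eps}-Q_{1,0}\|_{\bP}\le C\eps$.
\end{proof}

\section{The Wills Functional of Nearly Convex Sets}\label{sec:wills}

In this section $V$ is a finite-dimensional Euclidean space with closed balls $B(u,r)$. Its standard Gaussian measure $\gamma$ has density $\varphi$. The \textbf{Wills functional} of a nonempty bounded set $A\subseteq V$ is
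\[
W(A):=\int_V\sup_{a\in A}\varphi(x-a)\dd x=\int_V\sup_{a\in A}e^{\langle a,x\rangle-|a|^2/2}\dd\gamma(x),\qquad w(A):=\log W(A)\ge0 .
\]
It is monotone and translation invariant. Suppose that $A$ is symmetric, with support function $q$. For $a\in A$ and all $x,z$ we have $\langle a,x\rangle-\frac12|a|^2\le q(z)+\frac12|x-z|^2$. So (G4) gives
\begin{equation}\label{eq:santalo}
w(A)\le\psi(q).
\end{equation}

Call a set $r$-separated if its points are at mutual distance greater than $r$. Let $\sN_A(r)$ be the logarithm of the largest size of an $r$-separated subset of $A$. Part (i) of the next lemma is known \cite{AHY}, and parts (iii) and (iv) are in the spirit of the lower bounds in \cite{Mo}.

\begin{lem}[Convex Sets]\label{lem:convex}
Let $A$ be compact and convex, let $u\in A$, and let $n\ge\max\{1,w(A)\}$.
\begin{enumerate}
\item[(i)] $w(\lambda A)\le\lambda w(A)$ for $\lambda\ge1$.
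\item[(ii)] $\sN_{A\cap B(u,r')}(r)\le\sN_A(r/2)-\sN_A(3r')$ for $0<r\le r'$.
\item[(iii)] $\sN_A(6\sqrt n)\le n+\log2$.
\item[(iv)] $w(A\cap B(u,r))+\sN_A(3r/s)\le(1+s)n+1$ for $r\ge6\sqrt n$ and $0<s\le1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The function $(\lambda,x)\mapsto\dist(x,\lambda A)^2$ is convex on $[0,\infty)\times V$. By Pr\'ekopa's theorem $\lambda\mapsto w(\lambda A)$ is concave, and it vanishes at $0$.

(ii) Let $T\subseteq A\cap B(u,r')$ be $r$-separated and let $T'\subseteq A$ be $3r'$-separated. The $|T||T'|$ midpoints $(t+t')/2$ lie in $A$ and are $r/2$-separated.

For the remaining parts, let $D\subseteq B(0,r)$ with $r\ge0$. Let $T$ be $(2r+6\sqrt n)$-separated with $|T|\le3e^n$. We claim that
\begin{equation}\label{eq:add}
W(D+T)\ge\tfrac12|T|\,W(D).
\end{equation}
Put $g(x)=\sup_{a\in D}\varphi(x-a)$. For a unit vector $e$ and $\lambda\ge0$, completing the square gives $\int e^{\lambda\langle e,x\rangle}g\dd x\le e^{\lambda r+\lambda^2/2}W(D)$. Hence $g$ has mass at most $e^{-9n/2}W(D)$ on the half-space $\langle e,x\rangle\ge r+3\sqrt n$. For $t\in T$, the mass of $g(\cdot-t)$ outside the Voronoi cell of $t$ is therefore at most $3e^{-7n/2}W(D)\le\frac12W(D)$. Summing over the cells proves \eqref{eq:add}.

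(iii) If the bound fails, then $A$ contains a $6\sqrt n$-separated set $T$ with $2e^n<|T|\le3e^n$. By \eqref{eq:add} with $D=\{0\}$ we get $W(A)>e^n$, a contradiction.

(iv) Let $T\subseteq A$ be a largest $3r/s$-separated set. Then $|T|\le2e^n$ by (iii), and $sT$ is $(2r+6\sqrt n)$-separated. Moreover $(A\cap B(u,r))+sT\subseteq(1+s)A$. Apply \eqref{eq:add} and (i).
\end{proof}

The next proposition concerns a set $S$ which, seen from any of its points $u$, lies in a convex set $A_u$ up to a small relative error. The sets $A_u$ need not be comparable to one another.

\begin{prop}[Nearly Convex Sets]\label{prop:core}
For each $\eta\in(0,1)$ there are $\theta>0$ and $C<\infty$, depending only on $\eta$, with the following property. Let $\varrho:V\to[0,\infty)$ be $1$-Lipschitz with $\int e^{\varrho^2/2}\dd\gamma\le2$. Let $S\subseteq V$ be bounded and let $(A_u)_{u\in S}$ be compact convex sets. Assume that for all $u,v\in S$ there is $a(u,v)\in A_u$ with
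\begin{equation}\label{eq:near}
|\langle v-a(u,v),z\rangle|\le\theta|u-v|\min\{|z|,1+\varrho(z)\},\qquad z\in V .
\end{equation}
Then
\begin{equation}\label{eq:core}
\int_V\sup_{u\in S}\exp\Big(\langle u,x\rangle-\tfrac12|u|^2+\theta\varrho(x-u)^2-(1+\eta)w(A_u)\Big)\dd\gamma(x)\le C .
\end{equation}
\end{prop}

\begin{proof}
Condition \eqref{eq:near} implies $|v-a(u,v)|\le\theta|u-v|$, and in particular $u\in A_u$. Put
\[
s=\eta/8,\qquad m=\lceil1/s\rceil,\qquad b=48/s,\qquad\theta=s/(30\cdot48^2b^{2m}).
\]
For $S'\subseteq S$ define the subadditive quantity
\[
Z(S'):=\int_V\sup_{v\in S'}\varphi(x-v)e^{\theta\varrho(x-v)^2}\dd x .
\]

\emph{Step 1: small sets.} Let $u\in S'\subseteq S\cap B(u,r)$ with $r\ge1$. We show that
\begin{equation}\label{eq:local}
\log Z(S')\le w(A_u\cap B(u,2r))+30\theta r^2+1 .
\end{equation}
Put $D=(A_u-u)\cap B(0,2r)$ and $f(z)=\sup_{a\in D}\{\langle a,z\rangle-\frac12|a|^2\}$. For $v\in S'$, the point $a=a(u,v)-u$ lies in $D$, and
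\[
\langle v-u,z\rangle\le\langle a,z\rangle+\theta(2r^2+\varrho(z)^2),\qquad\tfrac12|a|^2\le\tfrac12|v-u|^2+2\theta r^2 .
\]
Also $\varrho(z+u-v)^2\le2\varrho(z)^2+2r^2$. The substitution $x=u+z$ therefore gives
\[
Z(S')\le e^{6\theta r^2}\int e^{f+3\theta\varrho^2}\dd\gamma\le2e^{6\theta r^2}\Big(\int e^{pf}\dd\gamma\Big)^{1/p},
\]
by H\"older's inequality with $p=1/(1-6\theta)\le1+12\theta$. Next,
\[
p\big(\langle a,z\rangle-\tfrac12|a|^2\big)=\langle pa,z\rangle-\tfrac12|pa|^2+\tfrac12p(p-1)|a|^2 .
\]
So $\int e^{pf}\dd\gamma\le e^{2p(p-1)r^2}W(pD)$. Lemma~\ref{lem:convex}(i) gives $W(pD)\le W(D)^p$, and \eqref{eq:local} follows.

\emph{Step 2: choice of scales.} For integers $n\ge1$ and $0\le i<m$ consider the scales
\[
r_j=48\sqrt n\,b^{\,i+mj},\qquad j\ge0 .
\]
Let $S_{n,i}$ be the set of $u\in S$ such that $n-1\le w(A_u)<n$ and
\begin{equation}\label{eq:overlap}
\sum_{j\ge0}\big[\sN_{A_u}(r_j/8)-\sN_{A_u}(6r_j/s)\big]\le2sn .
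\end{equation}
Note that $6r_j/s=b\,r_j/8$. Summed over $i$, the left side of \eqref{eq:overlap} thus telescopes to $\sN_{A_u}(6\sqrt n)$. This is at most $2n$ by Lemma~\ref{lem:convex}(iii). Hence every $u\in S$ belongs to some $S_{n,i}$.

\emph{Step 3: descent through the scales.} Fix $n,i$ with $S_{n,i}\ne\emptyset$. Choose $J\ge1$ such that $S^J:=S_{n,i}$ has diameter at most $r_J$. Given a nonempty set $S^{j+1}$, let $T_j$ be a maximal $r_j/2$-separated subset of it. The sets $S^{j+1}\cap B(t,r_j/2)$ with $t\in T_j$ cover $S^{j+1}$. Let $S^j$ be one of them with the largest value of $Z$. Its diameter is at most $r_j$, and after $J$ steps we have
\[
\log Z(S_{n,i})\le\log Z(S^0)+\sum_{j<J}\log|T_j| .
\]

Pick $u\in S^0$. It lies in every $S^j$, so all terms can be compared with the single convex set $A=A_u$. The map $v\mapsto a(u,v)$ moves the points of $T_j$ by at most $\theta r_{j+1}\le r_j/8$. It therefore maps $T_j$ injectively onto an $r_j/4$-separated subset of $A\cap B(u,2r_{j+1})$. By Lemma~\ref{lem:convex}(ii),
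\[
\log|T_j|\le\sN_A(r_j/8)-\sN_A(6r_{j+1})\le\sN_A(r_j/8)-\sN_A(6r_{j+1}/s).
\]
By \eqref{eq:local}, Lemma~\ref{lem:convex}(iv) and $30\theta r_0^2\le sn$,
\[
\log Z(S^0)\le(1+2s)n+2-\sN_A(6r_0/s).
\]
Adding these bounds and using \eqref{eq:overlap} gives $\log Z(S_{n,i})\le(1+4s)n+2$. Since $4s=\eta/2$, the integral in \eqref{eq:core} is at most
\[
m\sum_{n\ge1}\exp\big((1+\eta/2)n+2-(1+\eta)(n-1)\big)<\infty .\qedhere
\]
\end{proof}

\section{Large Deviations}\label{sec:LDP}

For a bounded continuous $F:\bE\to\mathbb R$ and $k\in\sH$ define
\[
\Lambda_\eps(F,k):=\eps^2\log\Ex\,e^{F(X_\eps(\cdot,k))/\eps^2},\qquad G_\eps(h):=F(\fL_\eps(h))-\tfrac12|h-k|^2,\qquad\cV_\eps(F,k):=\sup_{\sH}G_\eps .
\]
In this notation \eqref{eq:LV} reads $\Lambda_\eps(F,0)\to\cV_0(F,0)$.

Let $\cA_R$ be the set of pairs $(F,k)$ such that $F$ is $1$-Lipschitz for $\|\cdot\|$ and $|k|+\sqrt{2\osc F}\le R$. Other Lipschitz constants are covered by rescaling the norm of $\bE$. For $(F,k)\in\cA_R$ and $|h|=R+t$ with $t\ge0$ we have $|h-k|\ge\sqrt{2\osc F}+t$, and so
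\begin{equation}\label{eq:outside}
G_\eps(h)\le\inf F-\tfrac12t^2\le G_\eps(k)-\tfrac12t^2 .
\end{equation}
In particular $\cV_\eps(F,k)$ is a supremum over $B_R$.

\begin{thm}[Exact Rate for AWMS]\label{thm:main}
On every AWMS and for every $R>0$, as $\eps\to0$,
\begin{equation}\label{eq:main}
\sup_{(F,k)\in\cA_R}\big|\Lambda_\eps(F,k)-\cV_\eps(F,k)\big|=(1+o(1))\;\eps^2\sup_{|h|\le R}\psi_\eps(h),
\end{equation}
and this quantity is $o(\eps)$. If only $k=0$ is allowed, the left side is still at least $(1-o(1))\eps^2\psi_\eps(0)$.

If the AWMS is balanced, the same holds with $\cV_0$ in place of $\cV_\eps$. If it is not balanced, then $\sup_{\cA_R}|\Lambda_\eps-\cV_0|\asymp\eps$.
\end{thm}

We deduce this from a finer statement, in which every $h$ carries its own error.

\begin{thm}[Local Form]\label{thm:local}
Let $R,\eta>0$. For all sufficiently small $\eps$ and all $(F,k)\in\cA_R$,
\[
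\sup_{h\in B_{R+1}}\big\{G_\eps(h)-(1+\eta)\eps^2\psi_\eps(h)\big\}\le\Lambda_\eps(F,k)\le\sup_{h\in B_{R+1}}\big\{G_\eps(h)+(1+\eta)\eps^2\psi_\eps(h)\big\}.
\]
\end{thm}

The lower bound is a Cameron--Martin shift. The plan for the upper bound is as follows.
\begin{enumerate}
\item Freeze finitely many coordinates of the noise. In the remaining ones the lift is almost linear (Lemma~\ref{lem:lin}).
\item Fit a skeleton point to each sample by penalised minimisation. The Euler--Lagrange equation confines the fitted points to a nearly convex set.
\item Integrate by means of Proposition~\ref{prop:core} and \eqref{eq:santalo}. The frozen coordinates cost only $O(\eps^2\log(1/\eps))$ (Lemma~\ref{lem:upper}).
\end{enumerate}

\subsection{Upper Bound}

\begin{lem}[Linearisation]\label{lem:lin}
Let $R,\theta>0$. There are $N$ and $M$ such that the following holds for all $n\ge N$ and $\eps\le1$. The space $V=\operatorname{span}(e_{N+1},\dots,e_n)$ contains a closed symmetric set $\cG$ with $\gamma(\cG)\ge\frac12$ such that, with $\varrho=\dist(\cdot,\cG)$, for all $z\in V$ and $h,h'\in\sH_n\cap B_{6R}$,
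\begin{align}
\|D\fL_\eps(h)z\|&\le\theta(1+\varrho(z)),\label{eq:lin0}\\
\|(D\fL_\eps(h)-D\fL_\eps(h'))z\|&\le\theta|h-h'|\min\{|z|,1+\varrho(z)\},\label{eq:lin1}\\
\|X^n_\eps(z,h)-\fL_\eps(h)-\eps D\fL_\eps(h)z\|&\le\eps^2(\theta\varrho(z)^2+M)\qquad\text{if }\eps\varrho(z)\le5R.\label{eq:lin2}
\end{align}
If $\dim\sH<\infty$, one may take $N=n=\dim\sH$.
\end{lem}

\begin{proof}
Let $C_*$ be the constant $C_{11R}$ of \eqref{eq:poly}. By Lemma~\ref{lem:taylor},
\[
\theta_N:=\sup_{0\le\eps\le1}\Big\|\sum_{i>N}z_iD\fL_\eps(\cdot)e_i\Big\|_{L^2(\mu;\bP)}\longrightarrow0 .
\]
Fix $N$ with $2C_*\theta_N\le\theta$. The seminorm $\ell(z)=\|D\fL_\eps(\cdot)z\|_{\bP}$ on $V$ satisfies $\int\ell^2\dd\gamma\le\theta_N^2$ by Jensen's inequality. In particular $\ell(z)\le\theta_N|z|$.

For $g\in V$ and $y\in\sH_N$, \eqref{eq:poly} gives
\[
\|\Psi^n_{\tau,l}(g+\cdot)\|_{\bP}\le C(1+|y|)^d\,\|\Psi^n_{\tau,l}(y+g+\cdot)\|_{\bP}.
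\]
Integrate over independent standard Gaussian $y$ and $g$. By Cauchy--Schwarz, \eqref{eq:borell} and \eqref{eq:Qn}, there is $M_0$, independent of $n$ and $\eps$, such that $\int_V\sum_{j\ge2}\|Q^n_{j,\eps}\|_{\bP}\dd\gamma\le M_0/4$. Put
\[
\cG=\Big\{g\in V:\ \ell(g)\le2\theta_N,\ \sum_{j\ge2}\|Q^n_{j,\eps}(g)\|_{\bP}\le M_0\Big\}.
\]
This set is closed and symmetric, and $\gamma(\cG)\ge\frac12$ by Markov's inequality.

Write $z=g+v$ with $g\in\cG$ and $|v|=\varrho(z)$. Then $\ell(z)\le2\theta_N(1+\varrho(z))$, so \eqref{eq:lin0} and \eqref{eq:lin1} follow from \eqref{eq:poly}. For \eqref{eq:lin2}, put $\tilde h=h+\eps v\in B_{11R}$ and note that $X^n_\eps(z,h)=X^n_\eps(g,\tilde h)$. By \eqref{eq:taylorn}, the vector to be estimated equals
\[
\big[\fL_\eps(\tilde h)-\fL_\eps(h)-\eps D\fL_\eps(h)v\big]+\eps\big[D\fL_\eps(\tilde h)-D\fL_\eps(h)\big]g+\sum_{j\ge2}\eps^jQ^n_{j,\eps}(g)(\tilde h).
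\]
Its norm is at most $C_*\eps^2(|v|\ell(v)+|v|\ell(g)+M_0)\le C_*\eps^2(2\theta_N|v|^2+\theta_N+M_0)$.
\end{proof}

\begin{lem}\label{lem:upper}
The upper bound in Theorem~\ref{thm:local} holds.
\end{lem}

\begin{proof}
It suffices to prove the bound with $2\eta$ in place of $\eta$, for $\eta<1$. Take $\theta$ from Proposition~\ref{prop:core}, and then $N,M,V,\cG,\varrho$ from Lemma~\ref{lem:lin}. Since $\cG$ is symmetric, (G4) gives $\int e^{\varrho^2/2}\dd\gamma\le2$. No constant below, and no threshold for $\eps$, depends on $n$. Put $k_n=P_nk$ and
\[
\Gamma=\sup_{h\in B_{6R}}\big\{G_\eps(h)+(1+\eta)\eps^2\psi_\eps(h)\big\},\qquad\Gamma_n=\Gamma+\tfrac12|k-k_n|^2 .
\]
Write a standard Gaussian vector of $\sH_n$ as $y+x$ with $y\in\sH_N$ and $x\in V$. Let $X=X^n_\eps(y+x,k_n)$. We shall prove that
\begin{equation}\label{eq:goal}
\Ex\,e^{(F(X)-\Gamma_n)/\eps^2}\le C\eps^{-N}.
\end{equation}

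\emph{Step 1: truncation.} The event on which $\eps|y|>2R$ or $\eps\varrho(x)>2R$ has probability at most $Ce^{-R^2/\eps^2}$. Also $\Gamma_n\ge G_\eps(k)\ge\sup F-R^2/2$. So this event contributes at most $C$ to \eqref{eq:goal}. From now on assume $\eps|y|\le2R$ and $\eps\varrho(x)\le2R$.

\emph{Step 2: the fitted point.} For $u\in V$ put $h_u=k_n+\eps(y+u)$, so that $X=X^n_\eps(x-u,h_u)$. Let $u$ minimise the continuous coercive function
\[
J(u)=\eps^{-2}\|X-\fL_\eps(h_u)\|+\tfrac12|u|^2,\qquad u\in V .
\]
Choose $u_0$ with $x-u_0\in\cG$ and $|u_0|=\varrho(x)$. By \eqref{eq:lin0} and \eqref{eq:lin2}, $J(u_0)\le C/\eps+2R^2/\eps^2$. For small $\eps$ it follows that
\[
\eps|u|\le3R,\qquad|h_u|\le6R,\qquad\eps\varrho(x-u)\le5R .
\]

For $v\in V$ let $T_v:V\to\bE$ be the restriction of $\eps^{-1}D\fL_\eps(h_v)$, and put
\[
A_v=\{T_v^*\phi:\ \phi\in\bE^*,\ \|\phi\|\le1\},\qquad S=\{v\in V:\ \eps|v|\le3R,\ v\in A_v\}.
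\]
These sets depend on $y$ but not on $x$. Each $A_v$ is compact, convex and symmetric, with support function $\|T_v\cdot\|$.

Let $\Phi$ be the set of $\phi$ in the unit ball of $\bE^*$ with $\phi(X-\fL_\eps(h_u))=\|X-\fL_\eps(h_u)\|$. It is convex and weak-$*$ compact. The one-sided derivative of $J$ at $u$ in the direction $z$ equals $\max_{\phi\in\Phi}\langle u-T_u^*\phi,z\rangle$, and it is nonnegative for every $z\in V$. By separation, $u=T_u^*\phi$ for some $\phi\in\Phi$. Thus $u\in S$. Applying this $\phi$ to the expansion \eqref{eq:lin2}, with $z=x-u$ and $h=h_u$, gives
\begin{equation}\label{eq:EL}
\eps^{-2}\|X-\fL_\eps(h_u)\|\le\langle u,x-u\rangle+\theta\varrho(x-u)^2+M .
\end{equation}

\emph{Step 3: integration.} By \eqref{eq:santalo} and Lemma~\ref{lem:psi}(b),(e), we have $w(A_u)\le\psi_\eps(h_u)+C$. Moreover $|h_u-k|^2=|k-k_n|^2+\eps^2(|y|^2+|u|^2)$. The definition of $\Gamma_n$ therefore yields
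\[
\eps^{-2}\big(F(\fL_\eps(h_u))-\Gamma_n\big)\le\tfrac12|y|^2+\tfrac12|u|^2-(1+\eta)w(A_u)+C .
\]
Add \eqref{eq:EL} and use that $F$ is $1$-Lipschitz. This gives
\[
\frac{F(X)-\Gamma_n}{\eps^2}\le C+\tfrac12|y|^2+\sup_{u\in S}\Big\{\langle u,x\rangle-\tfrac12|u|^2+\theta\varrho(x-u)^2-(1+\eta)w(A_u)\Big\}.
\]
To check \eqref{eq:near}, let $u,v\in S$. Write $v=T_v^*\phi$ with $\|\phi\|\le1$, and put $a(u,v)=T_u^*\phi$. Since $|h_u-h_v|=\eps|u-v|$, condition \eqref{eq:near} follows from \eqref{eq:lin1}.

By Proposition~\ref{prop:core}, the integral of $e^{(F(X)-\Gamma_n)/\eps^2}$ over the $x$ under consideration is at most $Ce^{|y|^2/2}$. Integrating against the Gaussian density over $|y|\le2R/\eps$ proves \eqref{eq:goal}.

\emph{Step 4: conclusion.} Suppose that $\dim\sH=\infty$. We have $\hL^n\to\hL$ almost surely, and this persists after the shift by $k/\eps$, by (G1). Since $F$ is bounded and continuous, letting $n\to\infty$ in \eqref{eq:goal} gives
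\[
\Lambda_\eps(F,k)\le\Gamma+\eps^2\big(N\log(1/\eps)+C\big).
\]
By Lemma~\ref{lem:psi}(d), the bracket is at most $\eta\inf_h\psi_\eps(h)$ for small $\eps$.

If $\dim\sH<\infty$, take $N=n=\dim\sH$. Then $V=\{0\}$ and $w(A_u)=0$, so the argument works with the term $\psi_\eps$ omitted from $\Gamma$. By Lemma~\ref{lem:psi}(d), the bracket is now at most $(1+\eta)\inf_h\psi_\eps(h)$ for small $\eps$.

In both cases we have the required bound with $B_{6R}$ in place of $B_{R+1}$. By \eqref{eq:outside} and $\eps^2\psi^{6R}_\eps\to0$, points outside $B_{R+1}$ do not contribute for small $\eps$.
\end{proof}

\subsection{Lower Bound and Sharpness}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Only the lower bound remains. Let $h\in B_{R+1}$, and put $q(z)=\|D\fL(h)z\|/\eps$ and $p=\psi_\eps(h)$. By Lemma~\ref{lem:psi}, $p\to\infty$ and $\eps p\to0$, uniformly in $h$. Consider the symmetric set
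\begin{equation}\label{eq:D}
D=\{z\in\Omega:\ \|z\|_E\le1,\ C_{R+1}\cR_\eps(z)\le\eta p/2\}.
\end{equation}
Since $q\ge\|\cdot\|_E/\eps$, Lemma~\ref{lem:rem} gives, for small $\eps$,
\[
\int_De^{-q}\dd\mu\ge e^{-p}-e^{-1/\eps}-e^{-2p}\ge\tfrac12e^{-p}.
\]
For $z\in D$, \eqref{eq:rem} shows that $F(X_\eps(z,h))\ge F(\fL_\eps(h))-\eps^2(q(z)+\eta p/2)$. Now $X_\eps(z+(h-k)/\eps,k)=X_\eps(z,h)$. So (G1) yields
\[
\Lambda_\eps(F,k)\ge G_\eps(h)-\eps^2\big((1+\eta/2)p+\log2\big)\ge G_\eps(h)-(1+\eta)\eps^2p .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\eta\in(0,1)$. By Lemma~\ref{lem:psi}, $\psi^R_\eps\to\infty$ and $\eps^2\psi^R_\eps=o(\eps)$.

\emph{Upper bound in \eqref{eq:main}.} Theorem~\ref{thm:local} and \eqref{eq:outside} give $\Lambda_\eps\ge\cV_\eps-(1+\eta)\eps^2\psi^R_\eps$. For $|h|=R+t$ with $0\le t\le1$, \eqref{eq:outside} and Lemma~\ref{lem:psi}(e) give
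\[
G_\eps(h)+(1+\eta)\eps^2\psi_\eps(h)\le\cV_\eps+(1+\eta)\eps^2\psi^R_\eps+C\eps t-\tfrac12t^2 .
\]
Hence $\Lambda_\eps\le\cV_\eps+(1+\eta)\eps^2\psi^R_\eps+C\eps^2$, and the last term is negligible.

\emph{Lower bound in \eqref{eq:main}.} Put $a=\eps^2\psi^R_\eps$. For $|k|\le R-\sqrt{2a}$ let
\[
F(\bx)=-\min\{\|\bx-\fL_\eps(k)\|,a\}.
\]
Then $(F,k)\in\cA_R$ and $\cV_\eps(F,k)=0$. Take $q$, $p$ and $D$ as in \eqref{eq:D}, with $h=k$. The distance $\|X_\eps(z,k)-\fL_\eps(k)\|$ is almost surely at least $\eps\|z\|_E$. On $D$ it is at least $\eps^2(q(z)-\eta p/2)$. By Lemma~\ref{lem:rem},
\[
e^{\Lambda_\eps(F,k)/\eps^2}\le e^{-a/\eps^2}+e^{-1/\eps}+e^{-2p}+e^{-(1-\eta/2)p}\le4e^{-(1-\eta/2)p}.
\]
For small $\eps$ the error is thus at least $(1-\eta)\eps^2\psi_\eps(k)$. With $k=0$ this is the claim about unshifted measures.

In general, choose $h\in B_R$ with $\psi_\eps(h)\ge\psi^R_\eps-1$, and put $k=(1-\sqrt{2a}/R)h$. Lemma~\ref{lem:psi}(e) gives $\psi_\eps(k)\ge\psi^R_\eps-1-C(\psi^R_\eps)^{1/2}$. Since $\eta$ was arbitrary, \eqref{eq:main} follows.

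\emph{Centring.} On $\cA_R$ we have $|\cV_\eps-\cV_0|\le\sup_{B_R}\|\fL_\eps-\fL\|$. This is always $O(\eps)$. In the balanced case it is $O(\eps^2)$, which is negligible.

Otherwise, choose $k$ with $|k|<R$ and a unit vector $\phi\in\bE^*$ with $\phi(\fL'(k))>0$. Let $F$ be $s$ times the truncation of $\phi(\cdot-\fL(k))$ to $[-1,1]$. The supremum $\cV_0(F,k)$ can be restricted to the ball $|h-k|\le2\sqrt s$. Fix $s>0$ so small that $(F,k)\in\cA_R$, and that $\phi(\fL'(h))\ge c$ and $|\phi(\fL(h)-\fL(k))|\le\frac12$ on this ball. Then $\cV_\eps\ge\cV_0+sc\eps/2$ for small $\eps$, while $\Lambda_\eps-\cV_\eps=o(\eps)$.
\end{proof}

\subsection{Estimates for Sets}

The LDP in the form of Freidlin and Wentzell also admits a rate. It involves the larger functional $\bar\psi_\eps$, and its proof is much simpler.

\begin{thm}[Quantitative LDP for Sets]\label{thm:sets}
For every AWMS and every $R>0$ there is $C$ such that the following holds for small $\eps$, with $\rho=C\eps^2\bar\psi_\eps=o(\eps)$. For all $r\in[0,R]$ and $h\in B_R$,
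\begin{align}
\bmu_\eps\big(\dist(\bx,\fL_\eps(B_r))>\rho\big)&\le\exp\big(-(\tfrac12r^2-\rho)/\eps^2\big),\label{eq:FW1}\\
\bmu_\eps\big(\|\bx-\fL_\eps(h)\|\le\rho\big)&\ge\exp\big(-(\tfrac12|h|^2+\rho)/\eps^2\big).\label{eq:FW2}
\end{align}
In the balanced case $\fL_\eps$ may be replaced by $\fL$. Conversely, any $\rho$ for which \eqref{eq:FW2} holds at $h=0$ satisfies $\rho\ge\frac12\eps^2\psi(\|\cdot\|_E/\eps)$.
\end{thm}

\begin{proof}
Put $q=\|Q_{1,0}\|_{\bP}/\eps$ and $p=\bar\psi_\eps$. Let $D$ be the symmetric set of $z\in\Omega$ with $q(z)\le2p$, $\|z\|_E\le1$ and $\cR_\eps(z)\le p$. By Lemma~\ref{lem:rem},
\[
e^{-p}=\Ex e^{-q}\le\mu(D)+2e^{-2p}+e^{-1/\eps},
\]
so $\mu(D)\ge\frac12e^{-p}$ for small $\eps$. By \eqref{eq:rem}, $\|\delta_\eps\hL(z+h/\eps)-\fL_\eps(h)\|\le C\eps^2p$ for all $z\in D$ and $h\in B_R$. Thus \eqref{eq:FW1} follows from Lemma~\ref{lem:enlarge} with $t=r/\eps$, and \eqref{eq:FW2} follows from (G1). In the balanced case, $\fL_\eps-\fL=O(\eps^2)$ is absorbed into $\rho$.

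For the converse, projecting \eqref{eq:FW2} to $E$ gives $\mu(\|z\|_E\le\rho/\eps)\ge e^{-\rho/\eps^2}$. Hence $\psi(\|\cdot\|_E/\eps)\le2\rho/\eps^2$.
\end{proof}

\section{Fernique Estimate}\label{sec:fernique}

Let $\sigma=\sup_{h\in B_1}\hn{\fL(h)}$. The supremum is attained, because $\fL(B_1)$ is compact by weak continuity. By homogeneity, $\eta_0:=1/(2\sigma^2)$ is the constant of \cite[Thm.~5.3]{CF}. That theorem gives the integrability of $\exp(\eta\hn{\bx}^2)$ for every $\eta<\eta_0$.

\begin{thm}[Second Order Fernique Estimate]\label{thm:fernique}
Assume that the AWMS is balanced and that no $\fL_\tau$ vanishes identically. Let $R=2\sqrt{\eta_0}$. Then, for all large $t$,
\[
\frac ct\,e^{-\eta_0t^2}\le\bmu\big(\hn{\bx}\ge t\big)\le\exp\big(-\eta_0t^2+C\psi^R_{1/t}\big).
\]
In particular $\log\bmu(\hn{\bx}\ge t)=-\eta_0t^2+o(t)$, and $\exp(\eta_0\hn{\bx}^2)$ is not $\bmu$-integrable.
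\end{thm}

\begin{rem}
Neither assumption can be dropped. On $E=\mathbb R$, take $\hL(x)=(x,x+1)$ with degrees $(1,1)$, or $\hL(x)=(x,1)$ with degrees $(1,2)$. Each violates exactly one assumption, and in each case the exponent contains a nonzero term linear in $t$.
\end{rem}

\begin{proof}
\emph{Step 1: maximisers.} Let $e\in B_1$ satisfy $\hn{\fL(e)}=\sigma$, so that $|e|=1$. For each $\tau$ with $\fL_\tau(e)\ne0$ choose a norming functional $\phi_\tau$ of $\fL_\tau(e)$. Put $f(\bx)=\sum\phi_\tau(\bx_\tau)^{1/[\tau]}$, summed over these $\tau$. Near $\fL(e)$ the function $f$ is smooth and at most $\hn{\cdot}$, and $f(\fL(e))=\sigma$.

We claim that every $\tau$ occurs in the sum. Suppose that $\fL_\tau(e)=0$, and pick $v$ with $\fL_\tau(v)\ne0$. Then $s\mapsto\fL_\tau(e+sv)$ is a nonzero polynomial of degree $[\tau]$. Hence $\|\fL_\tau(e+sv)\|^{1/[\tau]}\ge c|s|$ for small $s$, and so
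\[
f(\fL(e+sv))-\sigma|e+sv|\le-c|s| .
\]
This is impossible, since the left side is smooth and vanishes at $s=0$.

\emph{Step 2: upper bound.} For $b>0$ the function $\nu_b(\bx)=\sum_\tau\max\{\|\bx_\tau\|^{1/[\tau]},b\}$ is Lipschitz. There is $b>0$ with $\nu_b\le\sigma$ on $\fL(B_1)$. Indeed, otherwise there are $b_n\to0$ and a convergent sequence $\bx_n\in\fL(B_1)$ with $\nu_{b_n}(\bx_n)>\sigma$. Its limit is a maximiser, so by Step~1 it has no zero component. Then $\nu_{b_n}(\bx_n)=\hn{\bx_n}\le\sigma$ for large $n$, a contradiction.

Put $\nu=\nu_{b/(2\sigma)}$. The identity $\nu_{rb}(\delta_r\bx)=r\nu_b(\bx)$, with $r=\max\{|h|,1/(2\sigma)\}$, gives $\nu(\fL(h))\le\max\{\sigma|h|,\frac12\}$. Hence the Lipschitz function
\[
F=\eta_0\big(2\min\{\nu,1\}-1\big)
\]
satisfies $F(\fL(h))\le\frac12|h|^2$ for all $h$. That is, $\cV_0(F,0)\le0$. Also $\osc F\le2\eta_0$. Theorem~\ref{thm:main} for a multiple of the norm, together with Lemma~\ref{lem:psi}(a), gives $\Lambda_\eps(F,0)\le C\eps^2\psi^R_\eps$. Since $F=\eta_0$ on $\{\hn{\bx}\ge1\}$, Markov's inequality with $\eps=1/t$ proves the upper bound.

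\emph{Step 3: lower bound.} The function $f(\fL(h))-\sigma|h|$ has a local maximum at $e$. Hence $Df(\fL(e))D\fL(e)v=\sigma\langle e,v\rangle$ for all $v\in\sH$.

Write $x=z+\xi e$ with $\xi=\underline e(x)$. Then $z$ and $\xi$ are independent. Almost surely $z\in\Omega$ and $Df(\fL(e))D\fL(e)z=0$. Since the AWMS is balanced, \eqref{eq:taylor} gives, for $\xi\ge1$,
\[
\delta_{1/\xi}\hL(x)=X_{1/\xi}(z,e)=\fL(e)+\xi^{-1}D\fL(e)z+O(\xi^{-2}),
\]
with a constant depending only on $z$. Now apply $f$. We obtain a constant $M$ and an event of probability at least $\frac12$, depending only on $z$, on which $\hn{\hL(x)}\ge\sigma\xi-M/\xi$ whenever $\xi\ge M$. For large $t$ it follows that
\[
\bmu(\hn{\bx}\ge t)\ge\tfrac12\mu(\xi\ge t/\sigma+M/t)\ge ct^{-1}e^{-\eta_0t^2}.
\]
The last two assertions follow from Lemma~\ref{lem:psi}(c) and by integrating the tail.
\end{proof}

\section{Examples}\label{sec:examples}

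Theorems~\ref{thm:main} and~\ref{thm:sets} apply to all examples of \cite{CF}, including $\Phi^4_3$ and rough volatility, and give the error $o(\eps)$ there. To obtain a power of $\eps$ one has to estimate $\psi_\eps$. The following criterion reduces this to a property of the unlifted noise.

\begin{prop}\label{prop:tame}
Consider a balanced AWMS in which $\|D\fL(h)v\|\le C(R)\|v\|_E$ for all $R>0$, $h\in B_R$ and $v\in\sH$. Assume that $-\log\mu(\|x\|_E\le r)\asymp r^{-\beta}$ as $r\to0$, for some $\beta>0$. Then
\[
\psi^R_\eps\asymp\bar\psi_\eps\asymp\eps^{-\beta/(1+\beta)},\qquad\sup_{\cA_R}|\Lambda_\eps-\cV_0|\asymp\eps^{(2+\beta)/(1+\beta)} .
\]
The last order is already attained by $k=0$ and one fixed $F$. It is also the optimal order of $\rho$ in Theorem~\ref{thm:sets}.
\end{prop}

\begin{proof}
Take $v=P_nz$ and let $n\to\infty$. With Lemma~\ref{lem:psi}, this shows that $\psi^R_\eps$ and $\bar\psi_\eps$ are comparable to $p:=\psi(\|\cdot\|_E/\eps)$. For every $r>0$,
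\[
e^{-r/\eps}\mu(\|x\|_E\le r)\le e^{-p}\le e^{-r/\eps}+\mu(\|x\|_E\le r).
\]
The choice $r=\eps^{1/(1+\beta)}$ gives $p\asymp\eps^{-\beta/(1+\beta)}$. Now apply Theorems~\ref{thm:main} and~\ref{thm:sets}. For $F=-\min\{\|\cdot\|,R^2/2\}$ we have $\cV_0(F,0)=0$ and $e^{\Lambda_\eps(F,0)/\eps^2}\le e^{-p}+e^{-R^2/(2\eps^2)}$, so this $F$ attains the order.
\end{proof}

\subsection{Brownian Rough Paths}

\paragraph{General Setup.} Take the It\^o or Stratonovich lift of Brownian motion on $[0,1]$, with the $\alpha$- and $2\alpha$-H\"older norms of \cite[Sec.~7.2]{CF}, where $0<\alpha<\frac12$.

\paragraph{Application of Theorems.} In Example~\ref{ex:run}, integrate the first integral by parts. Both integrals are then bounded by
\[
C\|v\|_\alpha|t-s|^\alpha\int_s^t|\dot h_r|\dd r\le C\|v\|_\alpha|h|\,|t-s|^{\alpha+1/2}.
\]
The small ball exponent is $\beta=2/(1-2\alpha)$ by \cite{BR}. Proposition~\ref{prop:tame} and Theorem~\ref{thm:fernique} give the second row of Table~\ref{tab}.

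\subsection{Parabolic Anderson Model}

\paragraph{General Setup.} We follow \cite[Sec.~7.5]{CF} and suppress the time variable, on which the model does not depend. Let $\sH=L^2(\mathbb T^2)$, and let $E$ be the closure of the smooth functions in $\mathcal C^{-1-\kappa}$, where $0<\kappa<\frac13$. The second component has degree two and norm $\sup\lambda^{2\kappa}|f_z(\varphi^\lambda_z)|$. The supremum runs over $z\in\mathbb T^2$, $\lambda\le1$ and test functions $\varphi$ supported in the unit ball with $\|\varphi\|_{C^2}\le1$.

The renormalised model is balanced. Its skeleton has second component $(Kh-Kh(z))h$, where $K$ is convolution with the truncated Green function. The operator $K$ maps $L^2$ to $H^2$, and $\mathcal C^{-1-\kappa}$ to $\mathcal C^{1-\kappa}$.

\paragraph{Application of Theorems.} The second component of $D\fL(h)v$ is
\[
(Kv-Kv(z))h+(Kh-Kh(z))v .
\]
Bounds on such terms underlie the translation operator of \cite{CFG}, and we recall the argument. Tested against $\varphi^\lambda_z$, the first term is at most $C\lambda^{1-\kappa}\|v\|_E\cdot\lambda^{-1}|h|$.

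For the second term put $g=(Kh-Kh(z))\varphi^\lambda_z$. The embeddings $H^2\subset W^{1,2/\kappa}\subset\mathcal C^{1-\kappa}$ give
\[
\|g\|_{L^1}\le C\lambda^{1-\kappa}|h|,\qquad\|g\|_{W^{2,1}}\le C\lambda^{-1-\kappa}|h| .
\]
By interpolation $\|g\|_{B^{1+\kappa}_{1,1}}\le C\lambda^{-2\kappa}|h|$, and by duality $|v(g)|\le C\lambda^{-2\kappa}|h|\|v\|_E$. This is the derivative bound required in Proposition~\ref{prop:tame}.

In a sufficiently regular wavelet basis, $\|x\|_E$ is equivalent to $\sup_{j,l}2^{-j\kappa}|g_{j,l}|$. The $g_{j,l}$ are independent standard Gaussians, and there are $\asymp4^j$ of them on level $j$. Summing $-4^j\log\mu(|g_{j,1}|\le r2^{j\kappa})$ over $j$ gives $\beta=2/\kappa$. This yields the third row of Table~\ref{tab}.

\subsection{Two Counterexamples}\label{sub:counter}

\paragraph{No universal rate beyond $o(\eps)$.} Let $\omega(\eps)>0$ tend to $0$. Choose $\eps_j\le j^{-2}$ with $\omega(\eps_j)\le j^{-2}$, and integers $n_j\ge\eps_j^{-2}$. Let $\bE=E$ be the $c_0$-sum of the Euclidean spaces $\mathbb R^{n_j}$. Let $\mu$ be the law of $(j^{-1}n_j^{-1/2}g_j)_j$, with independent standard Gaussian vectors $g_j$.

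The event $|g_j|\le\frac12\sqrt{n_j}$ has probability at most $e^{-cn_j}$. Hence $e^{-\psi_{\eps_j}(0)}\le e^{-cn_j}+e^{-1/(2j\eps_j)}$, and so $\eps_j\psi_{\eps_j}(0)\ge1/(3j)$ for large $j$. The error in \eqref{eq:main} is therefore not $O(\eps\,\omega(\eps))$.

\paragraph{The position of the supremum matters.} Let $\sH=\ell^2$ and $\|x\|_E=\sum_i2^{-i}|x_i|$. Take degrees $(1,2)$ and
\[
\hL(x)=\Big(x,\ \sum_ii^{-2/3}(x_i^2-1)\Big),\qquad\fL_\eps(h)=\fL(h)=\Big(h,\ \sum_ii^{-2/3}h_i^2\Big).
\]
For a standard real Gaussian $g$ one has $\psi(\lambda|g|)\asymp\log(1+\lambda)$. The second component of $D\fL(h)z$ is a real Gaussian whose variance is bounded on $B_R$. So Lemma~\ref{lem:psi}(a),(d) give $\psi^R_\eps\asymp\log^2(1/\eps)$, and the error in \eqref{eq:main} has order $\eps^2\log^2(1/\eps)$.

On the other hand, require $|x_i|\le\frac12$ for $i\le n$, and require the remaining sum to be at most a large constant. This event has probability at least $e^{-Cn}$. For large $n$ it forces the second component of $\hL$ below $-cn^{1/3}$. Take for $n$ a small multiple of $\eps^{-2}$. Since the second component of $\fL$ is nonnegative, we obtain
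\[
\bmu_\eps\big(\dist(\bx,\fL(\sH))\ge c\eps^{4/3}\big)\ge e^{-1/(4\eps^2)} .
\]
Thus \eqref{eq:FW1} with $r=1$ forces $\rho\ge c\eps^{4/3}$, and hence $\bar\psi_\eps\ge c\eps^{-2/3}$. Consequently $\bar\psi_\eps$ does not give the correct order in Theorem~\ref{thm:main}, and $\psi^R_\eps$ cannot replace it in Theorem~\ref{thm:sets}.

\appendix
\section{Gaussian Inequalities}\label{app}

In (G3) and (G4), $\gamma$ is the standard Gaussian measure on a finite-dimensional Euclidean space.
\begin{itemize}
\item[(G1)] (Cameron--Martin \cite{Bog}) For $u\in\sH$ and measurable $\Phi\ge0$, we have $\Ex\Phi=\Ex[\Phi(\cdot+u)e^{-\underline u-|u|^2/2}]$. If $\Phi(\cdot+u)\ge\Phi_0$ for an even function $\Phi_0\ge0$, symmetrisation gives $\Ex\Phi\ge e^{-|u|^2/2}\Ex\Phi_0$.
\item[(G2)] (Hypercontractivity \cite[Lem.~2]{FV}) If $Y\in\cP^{(j)}(B)$ and $p\ge2$, then $\|Y\|_{L^p}\le(p-1)^{j/2}\|Y\|_{L^2}$.
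\item[(G3)] (Anderson, see \cite{Bog}; Royen \cite{Ro}) If $K,K'$ are closed, convex and symmetric, then $\gamma(K+v)\le\gamma(K)$ for every $v$, and $\gamma(K\cap K')\ge\gamma(K)\gamma(K')$.
\item[(G4)] (Functional Santal\'o inequality, due to Ball for even functions; see \cite{Leh,Fa}) Let $f,g$ be measurable, with $g$ even and $[0,\infty]$-valued. If $f(x)\le g(z)+\frac12|x-z|^2$ for all $x,z$, then $\int e^f\dd\gamma\int e^{-g}\dd\gamma\le1$. In particular $\int e^{\dist(\cdot,D)^2/2}\dd\gamma\le1/\gamma(D)$ for every symmetric Borel set $D$.
\end{itemize}

\begin{lem}\label{lem:enlarge}
Let $D\subseteq E$ be a symmetric Borel set with $\mu(D)>0$, and let $t\ge0$. Then the complement of $D+B_t$ has outer measure at most $e^{-t^2/2}/\mu(D)$.
\end{lem}

\begin{proof}
By inner regularity we may assume that $D$ is compact and contained in the set $E_0=\{x:P_nx\to x\}$, which has full measure. The events $\{\dist(P_nx,P_nD)>t\}$, with distances taken in $\sH$, increase with $n$. By (G4) each has probability at most $e^{-t^2/2}/\mu(D)$.

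Suppose that $x\in E_0$ lies in none of them. By compactness there is $z\in D$ with $|P_n(x-z)|\le t$ for all $n$. Hence $x-z\in B_t$.
\end{proof}

\end{document}
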